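\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\conv}{\operatorname{conv}}
\newenvironment{prooft}[1]{\vskip 2mm\noindent{\bf Proof of #1.}}{\hfill$\square$\vskip 2mm}

\title{\textbf{Second-order asymptotics and optimal rates for the extremes of a Poisson-Voronoi tessellation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe a Poisson-Voronoi tessellation of intensity $\gamma$ in a window of $\RR^d$, $d\geq2$. Calka and Chenavier found the limit laws, as $\gamma\to\infty$, of the largest and smallest inradius and circumscribed radius of the cells. We compute the next term in each of these four limit theorems and show that the four extremes are asymptotically independent. The best rate of convergence over all affine normalizations turns out to be $\gamma^{-\delta_d}$ for the largest inradius, with an explicit $\delta_d\in(1/2,1)$, $\gamma^{-2/d}$ for the smallest inradius and $(\log\gamma)^{-2}$ for the largest circumscribed radius. For the smallest circumscribed radius it is $\gamma^{-1/(d+1)}$ provided that a certain constant is not zero, which we prove in the plane. Finally, we extend the Gumbel limit from the two radii to every size functional, including the volume and the diameter.
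\end{abstract}

\section{Introduction}
Let $X_\gamma$ be a homogeneous Poisson point process of intensity $\gamma$ in $\RR^d$, $d\geq 2$. The Voronoi cell $C(x)$ of a nucleus $x\in X_\gamma$ consists of the points which are at least as close to $x$ as to any other nucleus (see \cite{SW} for background). Its inradius $r(x)$ and its circumscribed radius $R(x)$ are the smallest and the largest distance from $x$ to the boundary of $C(x)$.

Let $W$ be a bounded Borel set with Lebesgue measure $\lambda_d(W)=1$ and finite perimeter $S$, for instance a convex body. We denote by $r_{\max},r_{\min},R_{\max},R_{\min}$ the extremes of the two radii over $x\in X_\gamma\cap W$, and we put
\begin{align*}
T_1&=2^d\kappa_d\gamma\, r_{\max}^d-\log\gamma, & T_2&=2^{d-1}\kappa_d\gamma^2r_{\min}^d,\\
T_3&=\kappa_d\gamma R_{\max}^d, & T_4&=\alpha_2\kappa_d\gamma^{(d+2)/(d+1)}R_{\min}^d,
\end{align*}
where $\kappa_d$ is the volume of the unit ball. For convex $W$, Calka and Chenavier \cite[Theorem 1]{CC} proved that $T_1$ and $T_3-\log(\alpha_1\gamma(\log\gamma)^{d-1})$ converge to the Gumbel law, that $\PP(T_2>t)\to e^{-t}$ and that $\PP(T_4>t)\to e^{-t^{d+1}}$. Their constants can be written
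\[\alpha_1=2^{-d}\kappa_d^{2-d}\kappa_{d-1}^d,\qquad \alpha_2=\big(2^{d(d+1)}p_{d+1}/(d+1)!\big)^{1/(d+1)},\]
where $p_k$ is the probability that $k$ independent uniform points of $B(0,2)$ give the origin a cell of circumscribed radius at most $1$.

Upper bounds on the speed of these convergences have been obtained since then. A general method is due to Chenavier \cite{Ch}, and versions for point processes are given in \cite{BSY} and \cite{Ot}. The best bounds known to us are the following.
\begin{itemize}
\item For $r_{\max}$ and $R_{\min}$, Pianoforte and Schulte \cite{PS} bound the Kolmogorov distance by $O(\gamma^{-1/2}\log\gamma)$ and $O(\gamma^{-1/(d+1)})$ respectively.
\item For $r_{\min}$, Schulte and Th\"ale \cite{ST} obtain $O(\gamma^{-2/d})$ at a fixed threshold, for the process restricted to $W$.
\item The limit law of $R_{\max}$ comes from Janson's covering theorem \cite{J}. For that theorem, Penrose and Yang \cite{PY} obtain $O(\log\log\gamma/\log\gamma)$, and $O(1/\log\gamma)$ after a change of centering.
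\end{itemize}

In this paper, we identify the error terms themselves. Let $a=\kappa_{d-1}/\kappa_d$. The fraction of a unit ball which is not covered by a second unit ball, with center at distance $r$, is
\[J(r)=a\int_0^{\min(r,2)}(1-x^2/4)^{(d-1)/2}dx .\]
We put $\delta_d=J(1)\in(1/2,1)$. Thus $\delta_2=\frac13+\frac{\sqrt3}{2\pi}\approx0.609$, $\delta_3=\frac{11}{16}$ and $\delta_d\to1$ as $d\to\infty$. We also put
\[A_1=\frac{d}{2a}\Big(\frac43\Big)^{(d-1)/2},\qquad A_2=\frac{a}{d+1}\Big(\frac2{\kappa_d}\Big)^{1/d},\qquad A_3=4(d-1)\frac{\kappa_{d-2}^2}{\kappa_{d-1}^2}.\]
A fourth constant $A_4$ is defined in \eqref{defA4}. The symbol $\tO(\cdot)$ stands for $O(\cdot)$ up to a fixed power of $\log\gamma$.

\begin{Th}\label{main}
As $\gamma\to\infty$, uniformly in $t$,
\begin{subequations}
\begin{align}
\PP(T_1\leq t)&=e^{-e^{-t}}\big(1+A_1e^{-(1+\delta_d)t}\gamma^{-\delta_d}\big)+O(\gamma^{-\delta_d}/\log\gamma), && t\in\RR,\label{maxins}\\
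\PP(T_2>t)&=e^{-t}\big(1-A_2S\,t^{1+1/d}\gamma^{-2/d}+\mathbf 1_{d=2}(1+\delta_2)t^2\gamma^{-1}\big)+o(\gamma^{-2/d}), && t\geq0,\label{minins}\\
\PP(T_3\leq t)&=e^{-\gamma\theta(t)}+\tO(\gamma^{-1/d}), && t\geq0,\label{maxcirc}\\
\PP(T_4>t)&=e^{-t^{d+1}}\big(1-A_4t^{d+2}\gamma^{-1/(d+1)}\big)+\tO(\gamma^{-2/(d+1)}), && t\geq0.\label{mincirc}
\end{align}
\end{subequations}
The function $\theta$, given in \eqref{deftheta}, depends only on $d$ and satisfies
\begin{equation}\label{thetaexp}
\theta(t)=\alpha_1e^{-t}\big(t^{d-1}-A_3t^{d-2}+O(t^{d-3})\big),\qquad t\to\infty .
\end{equation}
When $d=2$, we have $A_4>0$.
\end{Th}

Let $G_i$ be the limit distribution function associated with $T_i$, and let
\[\mathcal D_i=\inf_{\alpha>0,\ \beta\in\RR}\ \sup_t\,|\PP(\alpha T_i+\beta\leq t)-G_i(t)|\]
be the smallest Kolmogorov distance that an affine normalization can achieve. We write $\asymp$ when a ratio is bounded above and below by positive constants.

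\begin{Cor}\label{rates}
As $\gamma\to\infty$,
\[\mathcal D_1\asymp\gamma^{-\delta_d},\qquad \mathcal D_2\asymp\gamma^{-2/d},\qquad \mathcal D_3\asymp(\log\gamma)^{-2}.\]
If $A_4\neq0$, in particular if $d=2$, then $\mathcal D_4\asymp\gamma^{-1/(d+1)}$. For $i\neq3$, these orders are attained by $T_i$ itself. For $i=3$, the order is attained by $(T_3-b_\gamma)/(1+(d-1)/b_\gamma)$, where $b_\gamma$ is the largest root of $\alpha_1\gamma(b^{d-1}-A_3b^{d-2})e^{-b}=1$. With the centering of \cite{CC}, the distance for $T_3$ is equivalent to $(d-1)^2\log\log\gamma/(e\log\gamma)$.
\end{Cor}

Both maxima thus converge faster than was known, and all four optimal rates are determined in the plane. One point is left open: we have not proved that $A_4\neq0$ when $d\geq3$. However, in every dimension, the exponent $1/(d+1)$ is exact for at least one of the two smallest circumscribed radii (Remark \ref{second}).

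The following proposition gives the joint law of the extremes.

\begin{Prop}\label{indep}
Uniformly in $t_1,\dots,t_4$,
\[\PP(T_1\leq t_1,T_2>t_2,T_3\leq t_3,T_4>t_4)=\PP(T_1\leq t_1)\PP(T_2>t_2)\PP(T_3\leq t_3)\PP(T_4>t_4)+\tO(\gamma^{-1/d}).\]
\end{Prop}

Calka and Chenavier also ask about the maximum of other characteristics. Following Hug and Schneider \cite{HS}, we call \emph{size functional} a nonnegative function $f$ on the compact convex sets containing $0$ which is continuous, increasing, homogeneous of some degree $k>0$ and not identically zero. We put
\[M_f=\max_{x\in X_\gamma\cap W}f(C(x)-x),\qquad \tau=\inf\Big\{\lambda_d\Big(\bigcup_{y\in K}B(y,|y|)\Big): f(K)\geq1\Big\}\in(0,\infty).\]

\begin{Th}\label{general}
For every size functional $f$, there exists $c_\gamma\sim\log\gamma$, not depending on $W$, such that
\[\PP\big(\tau\gamma M_f^{d/k}-c_\gamma\leq t\big)\underset{\gamma\to\infty}{\longrightarrow}e^{-e^{-t}},\qquad t\in\RR.\]
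\end{Th}

For instance, $\tau=2^d$ for the volume and $\tau=2^{1-d}\kappa_d$ for the diameter. The closest earlier work is that of Otto \cite{Ot}, who proves Poisson limit theorems for large cells, and Gumbel limits for concrete functionals, under an additional condition on the shape of large cells. Theorem \ref{general} needs no such condition and allows exceedances to form clusters. Its centering $c_\gamma$ is not explicit.

Our general strategy is to keep one representative of each cluster of exceedances, as in \cite{Al} and \cite{AGG}, and to compute the mean number of representatives to second order. For $R_{\max}$, the representatives are local maxima of the distance to $X_\gamma$. Related local extrema are counted, to first order, in \cite{PY} and by Calka, D'Errico and Enriquez \cite{CDE}. For $R_{\min}$, we borrow from \cite{CC} the interpretation as a covering of the sphere and the ideas of Lemmas 3 and 4 therein.

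Section 2 collects the tools for clusters and boundary effects. We prove \eqref{mincirc} and \eqref{maxins} in section 3, and \eqref{maxcirc} and \eqref{thetaexp} in section 4. Section 5 deals with \eqref{minins}, Corollary \ref{rates} and Proposition \ref{indep}, and section 6 with Theorem \ref{general}. Three geometric lemmas are proved in the appendix.

From now on, we write $X=X_\gamma$, $L=\log\gamma$ and $\ell=(4L/(\kappa_d\gamma))^{1/d}$. The letters $c,c'$ denote positive constants which may change from line to line. Mean values of sums over $X$ are computed with the Mecke formula \cite[Theorem 4.4]{LP}.

\section{Preliminaries on clusters and boundary effects}
The finite perimeter of $W$ is used only through the following facts (see \cite{Ga}):
\begin{equation}\label{per}
\lambda_d(W\triangle(W+z))\leq S|z|,\qquad \lim_{r\to0}\frac1r\int_{\mathbb S^{d-1}}\lambda_d((W+ru)\setminus W)\,du=\kappa_{d-1}S.
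\end{equation}
In particular, consider a stationary random family of pairs $(x,x')$ with $|x-x'|=O(\ell)$ and with intensity $\nu$. The mean number of pairs which have exactly one point in $W$ is $O(\nu\ell)$.

\begin{Le}\label{stein}
Let $k\geq1$ and $n$ be fixed. Let $\eta_1,\dots,\eta_n$ be finite random subsets of $W$ such that, for each $i$,
\begin{enumerate}
\item for every Borel set $A$, $\eta_i\cap A$ is determined by the points of $X$ within distance $k\ell$ of $A$;
\item distinct points of $\eta_i$ are at distance at least $\ell/k$.
\end{enumerate}
Assume that for every ball $B$ of radius $4k\ell$, the variable $N_B=\sum_i\#(\eta_i\cap B)$ satisfies $\PP(N_B\geq1)\leq p$ and $\PP(N_B\geq2)\leq p'$. Then $(\#\eta_1,\dots,\#\eta_n)$ is within total variation distance $c\,\ell^{-d}(p^2+p')$ of a vector of independent Poisson variables with the same means.
\end{Le}
\begin{prooft}{Lemma \ref{stein}}
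We cover $W$ by $O(\ell^{-d})$ disjoint cubes $Q$ of diameter $\ell/(2k)$. The variables $\#(\eta_i\cap Q)$ are indicators. Each of them is independent of the family attached to the cubes at distance more than $2k\ell$ from $Q$, and there are $O(1)$ other cubes. The Chen-Stein bound \cite[Theorem 2]{AGG} is $c(b_1+b_2)$, where $b_1$ and $b_2$ are the sums, over neighboring indicators, of the products of the means and of the means of the products. Here $b_1\leq c\ell^{-d}p^2$ and $b_2\leq c\ell^{-d}p'$.
\end{prooft}

Let $\xi\subset X\cap W$ be a set of exceedances. We assume that whether a nucleus $x$ belongs to $\xi$ depends only on $x$ and $X\cap B(x,\ell)$, and that a point added to $X$ belongs to $\xi$ with probability $\tO(\gamma^{-1})$. We call $x\in\xi$ a \emph{leader} if it is the first point of $\xi\cap B(x,2\ell)$ in the lexicographic order. Let $P_2$ be the number of pairs in $\xi$ of diameter at most $2\ell$, and $P_3$ the number of triples of diameter at most $4\ell$. Both are unordered.

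\begin{Le}\label{leaders}
The set $\eta$ of leaders satisfies the assumptions of Lemma \ref{stein} with $p=\tO(\gamma^{-1})$ and $p'=\tO(\gamma^{-2})$. Moreover,
\[\PP(\xi=\varnothing)=e^{-\EE\#\eta}+\tO(\gamma^{-1}),\qquad \EE\#\eta=\EE\#\xi-\EE P_2+O(\EE P_3).\]
\end{Le}
\begin{prooft}{Lemma \ref{leaders}}
Two leaders are more than $2\ell$ apart, and two added points at such a distance belong to $\xi$ independently. Since $\gamma\ell^d=O(L)$, this gives $p$ and $p'$. The first formula follows because $\xi$ is empty if and only if $\eta$ is. If $j$ points of $\xi\cap B(x,2\ell)$ precede $x$, then $1-j\leq\mathbf 1_{x\in\eta}\leq1-j+\binom j2$. Summing over $x\in\xi$ gives the second formula.
\end{prooft}

\begin{Le}\label{void}
Let $\rho_1,\rho_2\asymp\ell$ and let $B$ be a ball of radius $O(\ell)$. The probability that there exist $y_1,y_2\in B$, possibly equal, such that the union of the open balls with centers $y_i$ and radii $\rho_i$ has volume at least $w/\gamma$ and contains at most one point of $X$ is $\tO(e^{-w})$.
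\end{Le}
\begin{prooft}{Lemma \ref{void}}
We move the centers to a grid of mesh $\ell/L$ and decrease the radii by $\sqrt d\,\ell/L$. The new balls lie in the old ones, and the volume lost is $O(1/\gamma)$. There are $O(L^{2d})$ choices for the new centers, and each has probability $O(Le^{-w})$.
\end{prooft}

It is enough to prove \eqref{maxins}--\eqref{mincirc} when, respectively,
\begin{equation}\label{range}
t+L\in I,\qquad t\leq2L,\qquad t\in I,\qquad t^{d+1}\leq2L,\qquad\text{where } I=[L-\log(2L),3L].
\end{equation}
Indeed, the left-hand sides are monotone in $t$, and at and beyond the ends of these ranges the main terms are within $\tO(\gamma^{-2})$ of $0$ or $1$. We assume \eqref{range} in sections 3 to 5.

\section{Proof of \eqref{mincirc} and \eqref{maxins}}
Consider the set of $(x,y_0,\dots,y_d)\in(\RR^d)^{d+2}$ such that, in the tessellation generated by $\{0,x,y_0,\dots,y_d\}$, the cells of $0$ and $x$ both have circumscribed radius at most $1$. Let $(2^d\kappa_d)^{d+2}\chi_d$ be its Lebesgue measure. Taking $0$ and $x$ near the center of a small regular simplex shows that $\chi_d>0$. We define
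\begin{equation}\label{defA4}
\Theta_d=p_{d+2}-(d+2)p_{d+1}-\frac{d+2}2\chi_d,\qquad A_4=\frac{2^d\,\Theta_d}{(d+2)\alpha_2p_{d+1}}.
\end{equation}
The sign of $A_4$ in the plane is given by the next lemma, which is proved in the appendix.

\begin{Le}\label{planar}
We have $\Theta_2>0$.
\end{Le}

\begin{prooft}{\eqref{mincirc}}
Let $u$ be such that $T_4>t$ if and only if $R_{\min}>u$. The mean number of points in a ball of radius $2u$ is
\[m=2^d\kappa_d\gamma u^d=2^d\alpha_2^{-1}t\,\gamma^{-1/(d+1)}=\tO(\gamma^{-1/(d+1)}).\]
We apply Lemma \ref{leaders} to $\xi=\{x\in X\cap W:R(x)\leq u\}$. The condition $R(x)\leq u$ depends only on $X\cap B(x,2u)$.

\paragraph{Step 1} Since $p_k=0$ for $k\leq d$,
\[\EE\#\xi=\gamma e^{-m}\sum_{k\geq d+1}\frac{p_km^k}{k!}=\gamma\frac{p_{d+1}m^{d+1}}{(d+1)!}+\gamma\frac{(p_{d+2}-(d+2)p_{d+1})m^{d+2}}{(d+2)!}+O(\gamma m^{d+3}).\]

\paragraph{Step 2} If $x_1,\dots,x_k\in\xi$, each connected component of $\bigcup_iB(x_i,2u)$ contains at least $d+1$ points of $X$ other than the $x_i$. Indeed, the convex hull of the points of $X$ in that component contains the corresponding $x_i$ in its interior, and it has at least $d+1$ extreme points.

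The pairs and triples for which the union of balls is disconnected therefore contribute $\tO(\gamma m^{2d+2})=\tO(\gamma^{-1})$ to $\EE P_2$ and $\EE P_3$. The connected triples contribute $O(\gamma m^{d+3})$, and so do the connected pairs with at least $d+2$ other points in the union. There remain the connected pairs with exactly $d+1$ other points. In a configuration counted by $\chi_d$, the argument above forces $|x|\leq4$ and $y_i\in B(0,2)\cup B(x,2)$ for all $i$. Hence these pairs contribute
\begin{equation}\label{pairs}
\frac{\gamma\chi_dm^{d+2}}{2(d+1)!}\,\big(1+O(m)+O(u)\big).
\end{equation}
The term $O(m)$ comes from the absence of further points, and the term $O(u)$ from \eqref{per}.

\paragraph{Conclusion} By the definitions of $\alpha_2$ and $A_4$, the mean number of leaders is
\[t^{d+1}+A_4t^{d+2}\gamma^{-1/(d+1)}+\tO(\gamma^{-2/(d+1)}),\]
and \eqref{mincirc} follows.
\end{prooft}

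\begin{Rk}\label{second}
Let us split the leaders $x$ according to whether or not $\xi\cap B(x,2\ell)=\{x\}$. Let $\nu$ be the mean number of leaders and $\nu'$ that of the leaders which are not alone. Then $\nu'=\EE P_2+O(\EE P_3)$, and Lemma \ref{stein} with $n=2$ gives
\[\PP(\#\xi\leq1)=(1+\nu-\nu')e^{-\nu}+\tO(\gamma^{-1}).\]
For fixed $t>0$, we have $\nu'\asymp\gamma^{-1/(d+1)}$ by \eqref{pairs}. So if $A_4=0$, the distribution function of the second smallest circumscribed radius, normalized as $T_4$, converges at the exact rate $\gamma^{-1/(d+1)}$.
\end{Rk}

\begin{prooft}{\eqref{maxins}}
Let $s=t+L$ and let $\rho$ be given by $\kappa_d\gamma\rho^d=s$. Since $2r(x)$ is the distance from $x$ to its nearest neighbor, $T_1\leq t$ if and only if $\xi=\{x\in X\cap W:X\cap B(x,\rho)=\{x\}\}$ is empty. We have $\EE\#\xi=e^{-t}$.

Two points of $\xi$ are at distance $r\rho$ with $r>1$, and the union of their balls has volume $(1+J(r))s/\gamma$. By \eqref{per} and Laplace's method,
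\[\EE P_2=(1+O(\ell))\frac{\gamma ds}2\int_1^{2\ell/\rho}r^{d-1}e^{-s(1+J(r))}dr=\frac{\gamma d\,e^{-(1+\delta_d)s}}{2J'(1)}\big(1+O(1/L)\big).\]
The main term equals $A_1e^{-(1+\delta_d)t}\gamma^{-\delta_d}$.

Among three points of $\xi$, let $x$ have the largest first coordinate. The point $x+\frac34\rho e_1$ is at distance at least $\frac54\rho$ from the other two. The ball of radius $\rho/4$ around it therefore lies in $B(x,\rho)$ and misses the interiors of the other two balls. So the union of the three balls has volume at least $(1+\delta_d+4^{-d})s/\gamma$, and $\EE P_3=\tO(\gamma^{-\delta_d-4^{-d}})$. We conclude with Lemma \ref{leaders}, since $e^{-e^{-t}}e^{-(1+\delta_d)t}$ is bounded.
\end{prooft}

\section{Proof of \eqref{maxcirc} and \eqref{thetaexp}}
Let $D(y)$ be the distance from $y$ to $X$. We call \emph{peaks} the local maxima of $D$. Almost surely, they are the circumcenters of the Delaunay simplices which contain their circumcenter in their interior, and their heights $D(y)$ are distinct. A peak $y$ is \emph{dominant} if $D\leq D(y)$ on $B(y,2D(y))$.

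We write $\Delta$ for the volume of a simplex. Let $U=(u_0,\dots,u_d)$ be random points of $\mathbb S^{d-1}$ with density proportional to $\Delta(u)\mathbf 1_{0\in\conv u}$. Let $h_j$ be the distance from $0$ to the hyperplane of the facet opposite to $u_j$, and let $h\leq h'$ be the two smallest $h_j$. The next two lemmas are proved in the appendix.

\begin{Le}\label{simplex}
\begin{enumerate}
\item For independent uniform points, $Z:=\EE[\Delta(u)\mathbf 1_{0\in\conv u}]=2^{-d}(d+1)(a/d)^d\kappa_d$.
\item For $0<x\leq y$, we have $\PP(h\leq x,h'\leq y)\leq cxy$.
\item The density of $h_0$ at $x$ is $2a(d-1+A_3)/(d+1)+O(x)$ as $x\to0$.
\end{enumerate}
\end{Le}

\begin{Le}\label{lune}
Let $n$ be the outer unit normal of the facet at distance $h$, and let $z$ satisfy $|z-u_i|>1$ for all $i$. Then $|z|\geq2h$. If moreover $x\in B(2hn,1)$ and $|x-z|>1$, then $\langle x,n\rangle\leq5|z|/h'$.
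\end{Le}

We write the vertices of a simplex as $x_i=y+\rho u_i$. The Blaschke-Petkantschin formula \cite[Theorem 7.3.1]{SW} reads $dx_0\cdots dx_d=d!\,\rho^{d^2-1}\Delta(u)\,dy\,d\rho\,du_0\cdots du_d$. Hence the peaks with $\kappa_d\gamma D(y)^d\in d\sigma$ have intensity
\[\gamma\,\frac{d^d\kappa_dZ}{d+1}\,\sigma^{d-1}e^{-\sigma}d\sigma=\gamma\,\alpha_1\sigma^{d-1}e^{-\sigma}d\sigma .\]
Seen from such a peak and rescaled by $1/D(y)$, the process $X$ is distributed as $U\cup Y$. Here $Y$ is a Poisson process of intensity $\sigma/\kappa_d$ outside $B(0,1)$, independent of $U$. Let $E$ be the event that some $z\in B(0,2)$ is at distance more than $1$ from $U\cup Y$, and let $q(\sigma)=1-\PP(E)$. The dominant peaks with $\kappa_d\gamma D(y)^d>t$ then have intensity $\gamma\theta(t)$, where
\begin{equation}\label{deftheta}
\theta(t)=\alpha_1\int_t^\infty\sigma^{d-1}e^{-\sigma}q(\sigma)\,d\sigma .
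\end{equation}

\begin{prooft}{\eqref{maxcirc}}
Let $\rho$ be given by $\kappa_d\gamma\rho^d=t$. Note that $\rho<\ell$ and $\rho\asymp\ell$.

\paragraph{Step 1} Let $\eta$ be the set of dominant peaks in $W$ with height in $(\rho,\ell]$. Whether $y\in\eta$ depends only on $X\cap B(y,3\ell)$. Two points of $\eta$ are more than $2\rho$ apart, since the lower one is dominant. They are thus the centers of two disjoint empty balls of radius $\rho$. By Lemma \ref{void}, we can apply Lemma \ref{stein} with $p=\tO(\gamma^{-1})$ and $p'=\tO(\gamma^{-2})$. As $\gamma\theta(4L)=\tO(\gamma^{-3})$, we get
\[\PP(\eta=\varnothing)=e^{-\gamma\theta(t)}+\tO(\gamma^{-1}).\]

\paragraph{Step 2} By Lemma \ref{void}, outside an event of probability $\tO(\gamma^{-1})$, the following holds within distance $10\ell$ of $W$. We have $D\leq\ell$, and no two points where $D>\rho$ are at a distance between $2\ell$ and $5\ell$. We assume that this is the case.

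If $x\in X\cap W$ and $R(x)>\rho$, there is $y'\in C(x)$ with $\rho<|y'-x|=D(y')\leq\ell$. The maximum of $D$ on $B(y',5\ell)$ is attained at a point $y$ with $|y-y'|<2\ell$. So $y$ is a dominant peak with height in $(\rho,\ell]$, and $|y-x|\leq3\ell$. Conversely, if $y\in\eta$, a nucleus $x$ nearest to $y$ satisfies $R(x)>\rho$ and $|y-x|\leq\ell$.

Hence the events $\{T_3\leq t\}$ and $\{\eta=\varnothing\}$ can differ only if there are a peak $y$ with height in $(\rho,\ell]$ and a nucleus $x\in B(y,3\ell)$, exactly one of which lies in $W$. Such peaks have intensity $\tO(1)$, and each has on average $O(L)$ nuclei within distance $3\ell$. By \eqref{per}, this event has probability $\tO(\ell)=\tO(\gamma^{-1/d})$.
\end{prooft}

\begin{prooft}{\eqref{thetaexp}}
By \eqref{deftheta} and an integration by parts, it is enough to show that
\begin{equation}\label{qexp}
\PP(E)=(d-1+A_3)\sigma^{-1}+O(\sigma^{-2}),\qquad\sigma\to\infty.
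\end{equation}

\paragraph{Step 1} Let $H$ be the supremum of $|z|$ over the points $z\in B(0,2)$ at distance more than $1$ from $Y$. We claim that
\begin{equation}\label{tail}
\PP(H\geq r)\leq c\,e^{-c'\sigma r},\qquad r>0.
\end{equation}
For $r\leq2$, the shell $r\leq|z|\leq2r$ is covered by $O(1)$ balls of radius $r/(4d)$ with centers $z'$ in the shell. If the shell contains a point at distance more than $1$ from $Y$, one of the sets $B(z',1-r/(4d))\setminus B(0,1)$ contains no point of $Y$. Such a set has volume at least $\kappa_d(J(r)-r/4)\geq\kappa_dr/4$. Summing over dyadic shells gives \eqref{tail}.

\paragraph{Step 2} Let $E_0$ be the event that $Y$ misses the closed ball $B(2hn,1)$. For $r>2h$, the point $rn$ is at distance more than $1$ from $U$. Taking $r$ close to $2h$ shows that $E_0\subset E$. Since $J(r)=ar+O(r^3)$ and $J(r)\geq r/2$ on $[0,2]$,
\[\PP(E_0\mid U)=e^{-\sigma J(2h)}=e^{-2a\sigma h}+O(\sigma^{-2}).\]

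On $E\setminus E_0$, Lemma \ref{lune} shows that $H\geq2h$ and that $Y$ has a point $x\in B(2hn,1)$ with $\langle x,n\rangle\leq5H/h'$. Removing $x$ from $Y$ can only increase $H$. For $\varepsilon>0$, a point $x\in B(2hn,1)\setminus B(0,1)$ with $\langle x,n\rangle\leq\varepsilon$ satisfies
\[0\leq|x|^2-1\leq4h\varepsilon,\qquad 0\leq\langle x/|x|,n\rangle\leq\varepsilon,\qquad |x|\leq3.\]
These points therefore fill a volume at most $ch\varepsilon^2$. The Mecke formula and \eqref{tail} give
\[\PP(E\setminus E_0\mid U)\leq c\,\sigma h\,h'^{-2}\,\EE[H^2\mathbf 1_{H\geq2h}\mid U]\leq c\,e^{-c'\sigma h}(\sigma h')^{-2}.\]
We also have $\PP(E\mid U)\leq\PP(H\geq2h\mid U)\leq ce^{-c'\sigma h}$ and $0\leq\sum_je^{-2a\sigma h_j}-e^{-2a\sigma h}\leq d\,e^{-2a\sigma h'}$. Altogether,
\[\Big|\PP(E\mid U)-\sum_{j=0}^de^{-2a\sigma h_j}\Big|\leq c\,e^{-c'\sigma h}\min\big(1,(\sigma h')^{-2}\big)+c\sigma^{-2}.\]

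\paragraph{Conclusion} We split according to the smallest integers $0\leq i\leq j$ such that $\sigma h\leq2^i$ and $\sigma h'\leq2^j$. By Lemma \ref{simplex}.2, the mean of the right-hand side is at most
\[c\sigma^{-2}\Big(1+\sum_{i\leq j}e^{-c'2^i}\,4^{-j}\,2^{i+j}\Big)=O(\sigma^{-2}).\]
By Lemma \ref{simplex}.3, $(d+1)\EE e^{-2a\sigma h_0}=(d-1+A_3)\sigma^{-1}+O(\sigma^{-2})$. This proves \eqref{qexp}.
\end{prooft}

The lower bound on $\mathcal D_3$ requires the following information on the curvature of $\log\theta$.

\begin{Le}\label{curv}
There are affine functions $\phi_s$ such that, as $s\to\infty$ and uniformly for bounded $t$,
\[-\log\theta(s+t)=\phi_s(t)+\frac{(d-1)t^2}{2s^2}+o(s^{-2}).\]
\end{Le}
\begin{prooft}{Lemma \ref{curv}}
Let $|x|\leq10\log s$. By \eqref{tail}, for $\sigma=s$ and $\sigma=s+x$, we change $\PP(E)$ by only $O(s^{-4})$ if we restrict $z$ to a ball of radius $c\log s/s$, with $c$ large. The new event depends on $Y$ only through a shell of volume $\kappa_dv$, with $v=O(\log s/s)$. At the same cost, we may require that the number $N$ of points in this shell be at most $c'\log s$, with $c'$ large. The likelihood ratio of the two Poisson processes in the shell is then
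\[(1+x/s)^Ne^{-xv}=1+x(N/s-v)+O(s^{-2}\log^4s).\]
Since $\PP(E)=O(1/s)$, we obtain $q(s+x)=q(s)+x\,q_1(s)+O(s^{-3}\log^4s)$ for some $q_1(s)=O(s^{-2}\log s)$.

We insert this in $\theta(s+t)=\alpha_1e^{-s-t}\int_0^\infty(s+t+x)^{d-1}q(s+t+x)e^{-x}dx$, where the range $x>5\log s$ is negligible. Up to a relative error $o(s^{-2})$, the quantity $\theta(s+t)/(\alpha_1e^{-s-t}s^{d-1}q(s))$ equals
\[1+(t+1)\Big(\frac{d-1}s+q_1(s)\Big)+\binom{d-1}2\frac{t^2+2t+2}{s^2}.\]
In its logarithm, the coefficient of $t^2/s^2$ is $\binom{d-1}2-\frac{(d-1)^2}2=-\frac{d-1}2$, up to $o(1)$.
\end{prooft}

\section{Proof of \eqref{minins}, consequences on rates and independence}
\begin{prooft}{\eqref{minins}}
In the plane, the error term of Lemma \ref{leaders} is too large. We use instead the Mayer expansion (see \cite{Pe} and \cite{Ue}), which states the following. Let $\mu$ be a finite diffuse measure of total mass $|\mu|$, and let $\varphi$ be a symmetric function with values in $\{0,1\}$ such that $\varepsilon=\sup_x\int\varphi(x,y)\mu(dy)<1/e$. Then the logarithm of the probability that a Poisson process of intensity $\mu$ has no pair with $\varphi=1$ is
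\[\sum_{k\geq2}\frac1{k!}\int\sum_{G}\prod_{\{i,j\}\in G}\big(-\varphi(x_i,x_j)\big)\,\mu^{k}(dx),\]
where $G$ runs over the connected graphs on $\{1,\dots,k\}$. The modulus of the $k$-th term is at most $|\mu|k^{k-2}\varepsilon^{k-1}/k!$.

Let $\rho$ be given by $\kappa_d\gamma^2\rho^d=2t$. We take $\mu=\gamma\lambda_d$ on a bounded neighborhood of $W$. We set $\varphi(x,y)=1$ when $|x-y|\leq\rho$ and at least one of $x,y$ is in $W$. The probability in question is then $\PP(T_2>t)$, and $\varepsilon\leq2t/\gamma$. By \eqref{per}, the term $k=2$ is
\[-\frac{\gamma^2}2\int_{|z|\leq\rho}\lambda_d(W\cup(W+z))\,dz=-t\Big(1+\frac{aS\rho}{d+1}(1+o(1))\Big)=-t-A_2S\,t^{1+1/d}\gamma^{-2/d}(1+o(1)).\]
The term $k=3$ is $\frac23(3-\pi_d)t^2\gamma^{-1}(1+O(\rho))$, where $\pi_d$ is the probability that two uniform points of the unit ball are within distance $1$. It is negligible for $d\geq3$. For $d=2$, we have $\pi_2=1-\frac{3\sqrt3}{4\pi}$, so that $\frac23(3-\pi_2)=1+\delta_2$. The other terms add up to $O(t^3\gamma^{-2})$. Taking the exponential gives \eqref{minins}.
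\end{prooft}

\begin{prooft}{Corollary \ref{rates}}
\textit{Upper bounds:} For $i\neq3$, they are contained in Theorem \ref{main}. For $|t|\leq3\log L$, \eqref{thetaexp} gives
\begin{align*}
\gamma\theta\big(b_\gamma+(1+(d-1)/b_\gamma)t\big)&=\exp\big(-t+O((1+t^2)L^{-2})\big),\\
\gamma\theta\big(\log(\alpha_1\gamma L^{d-1})+t\big)&=e^{-t}\big(1+(d-1)^2L^{-1}\log L+O((1+|t|)L^{-1})\big).
\end{align*}
The assertions on the two normalizations of $T_3$ follow from \eqref{maxcirc}, from monotonicity for the other values of $t$, and from $\sup_te^{-t}e^{-e^{-t}}=1/e$.

\textit{Lower bounds:} Let $\varepsilon_\gamma$ be the announced rate, and let $F_\gamma$ be the distribution function of $T_i$, or of $T_3-b_\gamma$ if $i=3$. By Theorem \ref{main} and Lemma \ref{curv}, locally uniformly in the interior of the support of $G_i$,
\[G_i^{-1}(F_\gamma(t))=\phi_\gamma(t)+\varepsilon_\gamma\psi(t)+o(\varepsilon_\gamma).\]
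Here $\phi_\gamma$ is affine and tends to the identity, and for $i=1,2,3,4$ the function $\psi(t)$ is
\[A_1e^{-\delta_dt},\qquad A_2S\,t^{1+1/d}-\mathbf 1_{d=2}(1+\delta_2)t^2,\qquad \frac{(d-1)t^2}2,\qquad \frac{A_4t^2}{d+1}.\]
None of these functions is affine, since $S>0$ and $A_4\neq0$.

Suppose that, along a sequence of intensities, increasing affine maps $g_\gamma$ satisfy $\sup|F_\gamma\circ g_\gamma-G_i|=o(\varepsilon_\gamma)$. Then $g_\gamma$ tends to the identity, and $\phi_\gamma(g_\gamma(t))+\varepsilon_\gamma\psi(t)=t+o(\varepsilon_\gamma)$. This makes $\psi$ a pointwise limit of affine functions, which is a contradiction.
\end{prooft}

\begin{prooft}{Proposition \ref{indep}}
We may assume \eqref{range}. Indeed, a threshold outside its range either makes both sides $\tO(\gamma^{-1/d})$, or can be moved to the end of the range at that cost.

Let $\eta_1$ and $\eta_4$ be the sets of leaders of section 3, and let $\eta_3$ be the set of peaks of section 4. Let $\eta_2$ be the set of leaders among the nuclei of $W$ which have a neighbor within distance $\rho_2$, where $\kappa_d\gamma^2\rho_2^d=2t_2$. The four events in the statement coincide with the events $\{\eta_i=\varnothing\}$, up to probability $\tO(\gamma^{-1/d})$. By Lemma \ref{stein}, it suffices to show that, for $i\neq j$, a ball of radius $O(\ell)$ meets both $\eta_i$ and $\eta_j$ with probability $\tO(\gamma^{-3/2})$.
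\begin{itemize}
\item Let $i\in\{1,3\}$ and $j\in\{2,4\}$. A point of $\eta_i$ implies a decreasing event of probability $\tO(\gamma^{-1})$, namely that of Lemma \ref{void}. A point of $\eta_j$ implies an increasing event of probability $\tO(\gamma^{-1})$, namely an exceedance in the ball. The Harris inequality \cite[Theorem 20.4]{LP} gives $\tO(\gamma^{-2})$.
\item Let $x\in\eta_1$ and $y\in\eta_3$, and let $\rho$ be the smaller of the two threshold radii. Then $|x-y|\geq\rho$, and the open balls of radius $\rho$ around $x$ and $y$ contain no nucleus but $x$. Lemma \ref{void} gives $\tO(\gamma^{-1-\delta_d})$.
\item A point $x\in\eta_4$ has $d+1$ other nuclei in $B(x,2u)$, and a point of $\eta_2$ provides a pair at distance at most $\rho_2$. The mean number of such configurations is $\tO(m^d\gamma\rho_2^d)=\tO(\gamma^{-1-d/(d+1)})$ if the pair lies among these $d+2$ points. It is $\tO(m^{d+1}\gamma\rho_2^d)$ otherwise.
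\end{itemize}
\end{prooft}

\section{Proof of Theorem \ref{general}}
The sharp tail of $f$ for the typical cell is unknown in general. We show that its logarithmic asymptotics are sufficient, thanks to a convexity argument.

\begin{prooft}{Theorem \ref{general}}
Replacing $f$ by $\tau f^{d/k}$, we may assume that $k=d$ and $\tau=1$. By scaling, $\PP(\gamma M_f\leq s)$ is the probability that, for the process $X_s$ of intensity $s$, no nucleus in $W_s=(\gamma/s)^{1/d}W$ has $f(C(x)-x)>1$.

We fix $r$ such that $\kappa_dr^d=4$. By Theorem 2 of \cite{HS}, applied to $f$ and to the circumscribed radius, the cell of the origin in $X_s\cup\{0\}$ satisfies
\[\PP(f(C(0))>1)=e^{-s+o(s)},\qquad \PP(R(0)>r)=e^{-4s+o(s)},\qquad s\to\infty.\]
We call a nucleus $x$ \emph{large} if $f(C(x)-x)>1$ and $R(x)\leq r$. This depends only on $X_s\cap B(x,2r)$. In this section, a \emph{leader} is a large nucleus $x$ which is lexicographically first among the large nuclei of $B(x,4r)$. Let $\vartheta(s)$ be the probability that $0$ is a leader in $X_s\cup\{0\}$.

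\paragraph{Step 1} We call \emph{far pair} two large nuclei at a distance in $(4r,8r]$. By independence, far pairs have intensity at most $e^{-2s+o(s)}$. Every large nucleus $x$ belongs to a far pair or has a leader within distance $4r$. Indeed, if the first large nucleus of $B(x,4r)$ is not a leader, it is preceded by a large nucleus of $B(x,8r)\setminus B(x,4r)$. Let $N$ be the number of nuclei in $B(0,4r)$. Counting the large nuclei from their leaders, we get
\[e^{-s+o(s)}=\PP(0\text{ is large})\leq e^{-2s+o(s)}+\EE[N\mathbf 1_{0\text{ is a leader}}]\leq e^{-2s+o(s)}+cs\,\vartheta(s),\]
because $\EE[N\mathbf 1_{N>cs}]\leq e^{-2s}$ for $c$ large. Since a leader is large, $\vartheta(s)=e^{-s+o(s)}$.

\paragraph{Step 2} Being a leader depends only on the points in $B(0,6r)$, a ball of volume $V$ say. Conditioning on their number shows that $e^{Vs}\vartheta(s)$ is an entire series in $s$ with nonnegative coefficients. Therefore $g(x)=Ve^x+\log\vartheta(e^x)$ is convex. By Step 1, $g(x)=(V-1+o(1))e^x$ as $x\to\infty$.

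We bound $g'(x)$ by the difference quotients over $[x-\varepsilon,x]$ and $[x,x+\varepsilon]$, and we let $x\to\infty$ and then $\varepsilon\to0$. This gives $g'(x)=(V-1+o(1))e^x$, that is,
\[(\log\vartheta)'(s)\underset{s\to\infty}{\longrightarrow}-1 .\]

\paragraph{Conclusion} Let $c_\gamma$ be the largest root of $\gamma\vartheta(c_\gamma)=1$, so that $c_\gamma\sim L$, and let $s=c_\gamma+t$. By Step 2, the mean number of leaders in $W_s$ is $\gamma\vartheta(s)\to e^{-t}$. At the original scale, the length $r$ becomes $r(s/\gamma)^{1/d}\sim\ell$. Lemma \ref{stein} applies with $p=\gamma^{-1+o(1)}$ and $p'=\gamma^{-2+o(1)}$. So the probability that $W_s$ contains no leader tends to $e^{-e^{-t}}$.

This event differs from $\{\gamma M_f\leq s\}$ only if $W_s$ contains a nucleus with $R(x)>r$, a member of a far pair, or a large nucleus within distance $4r$ of a nucleus outside $W_s$. The respective probabilities are at most $\gamma^{-3+o(1)}$, $\gamma^{-1+o(1)}$ and, by \eqref{per}, $\gamma^{-1/d+o(1)}$.
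\end{prooft}

\section*{Appendix}
\begin{prooft}{Lemma \ref{planar}}
We give the unit circle length $1$. The bisector of $0$ and of a uniform point of $B(0,2)$ cuts off a uniformly placed arc. Its length $l$ has density $\pi\sin(2\pi l)$ on $[0,1/2]$, and mean $1/4$. The number $p_k$ is the probability that $k$ such arcs cover the circle. We put $\Sigma_k=(l_1+\dots+l_k-1)_+$.

\paragraph{Step 1} A covering by $k$ arcs, none of which is superfluous, is described up to rotation by one of the $(k-1)!$ cyclic orders and by the overlaps $o_1,\dots,o_k\geq0$ of consecutive arcs. These satisfy $\sum o_i=\Sigma_k$ and $o_{i-1}+o_i<l_i$, and the underlying measure is $do_1\cdots do_{k-1}$.

For $k=3$, the inequalities are automatic and $p_3=\EE\Sigma_3^2$. For $k=4$, the simplex of overlaps has volume $\Sigma_4^3/6$, and its part where $o_3+o_4\geq l_4$ has volume $\Sigma_3^2(\Sigma_3+3l_4)/6$. So four arcs form such a covering with probability at least $\EE\Sigma_4^3-4\EE\Sigma_3^3-3p_3$.

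Let $N$ be the number of covering triples among the four arcs. Given that one triple covers, a second given triple covers only if its new arc contains a given point of the gap left by the two common arcs. Hence $\EE\binom N2\leq6p_3/4$. Since $\EE N=4p_3$ and $N-1\leq\binom N2$,
\[p_4-4p_3\geq\EE\Sigma_4^3-4\EE\Sigma_3^3-\tfrac92p_3 .\]

\paragraph{Step 2} In a configuration counted by $\chi_2$, the points $0$ and $x$ lie inside the triangle $y_0y_1y_2$, and the Delaunay triangulation has nine edges. By planarity, $0$ and $x$ are not both adjacent to all the $y_i$. So they are adjacent to each other and one of them has degree $3$. At the cost of a factor $2\times3$, we may assume that the neighbors of $0$ are $x,y_0,y_1$.

Let $\omega$ be the angle at $x$ of the triangle $xy_0y_1$, which contains $0$. On the unit circle around $x$, the points $0,y_0,y_1$ leave uncovered an arc of length $g=(\pi-\omega)/(2\pi)$, which $y_2$ must cover. For $y_2$ uniform in $B(x,2)$, this has probability $\EE(l-g)_+\leq(1-2g)\EE l=\omega/(4\pi)$. By the symmetry between $x$, $y_0$ and $y_1$, we may replace $\omega$ by $\pi/3$. Thus $\chi_2\leq6p_3/12=p_3/2$.

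\paragraph{Conclusion} The variable $2\pi(1/2-l)$ has Laplace transform $(1+e^{-\pi z})/(2(1+z^2))$. Let $g_{j,k}$ be the inverse Laplace transform of $z^{-j}(1+z^2)^{-k}$. Partial fractions give
\[g_{3,3}(\pi)=\tfrac58\pi^2-6,\quad g_{4,3}(\pi)=\tfrac16\pi^3-\tfrac{13}8\pi,\quad g_{4,4}(\pi)=\tfrac7{48}\pi^3-\tfrac{23}{16}\pi,\quad g_{4,4}(2\pi)=\tfrac32\pi^3-\tfrac{105}8\pi .\]
Consequently,
\begin{gather*}
p_3=\frac{g_{3,3}(\pi)}{16\pi^2}<0.00107,\qquad \EE\Sigma_3^3=\frac{3g_{4,3}(\pi)}{32\pi^3}<0.00019,\\
\EE\Sigma_4^3=\frac{3(g_{4,4}(2\pi)+4g_{4,4}(\pi))}{64\pi^3}=\frac{25}{256}-\frac{453}{512\pi^2}>0.008 .
\end{gather*}
Therefore $\Theta_2=p_4-4p_3-2\chi_2\geq\EE\Sigma_4^3-4\EE\Sigma_3^3-\frac{11}2p_3>0.001$.
\end{prooft}

\begin{prooft}{Lemma \ref{simplex}}
In this proof, expectations refer to independent uniform points.

\textit{Part 1:} We use Wendel's argument \cite{We}. Almost surely, exactly two of the $2^{d+1}$ simplices $\conv(\pm u_0,\dots,\pm u_d)$ contain $0$. Both have volume $\sum_j|\det_j|/d!$, where $\det_j$ is the determinant of the $u_i$, $i\neq j$. Comparison with a Gaussian matrix gives $\EE|\det_j|=d!\,\kappa_d(a/d)^d$, whence the value of $Z$.

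\textit{Part 2:} By symmetry, it suffices to bound $\EE[\Delta\mathbf 1_{h_0\leq x,h_1\leq y}]$. Let $V$ be the $(d-1)$-volume of the parallelepiped spanned by $u_2,\dots,u_d$, and let $v$ be a unit vector orthogonal to these points. Since the facets have bounded area, $V|\langle u_1,v\rangle|\leq ch_0$ and $V|\langle u_0,v\rangle|\leq ch_1$. On the event considered, the simplex thus lies in a slab of width $cy/V$. Integrating over $u_0$ and $u_1$, we get the bound
\[c\,x\,\EE\big[V^{-1}\min(1,y/V)^2\big].\]
If $d=2$, then $V=1$. Otherwise, $V$ is the product of independent distances from a uniform point to linear subspaces of codimensions $d,d-1,\dots,2$. All but the last have a finite moment of order $-2$. In both cases, $\PP(V\leq\varepsilon)\leq c\varepsilon^2$, so the expectation above is at most $cy$.

\textit{Part 3:} For $1\leq i\leq d$, we write $u_i=xn+\sqrt{1-x^2}\,w_i$, where $x=h_0$, $n$ is a unit vector and the $w_i$ are unit vectors of $n^\perp$. In terms of surface measures (see \cite{Mi}),
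\begin{equation}\label{BP}
du_1\cdots du_d=(d-1)!\,(1-x^2)^{(d^2-2d-1)/2}\Delta(w)\,dn\,dx\,dw_1\cdots dw_d .
\end{equation}
We also write $-u_0=(\cos\omega)n+(\sin\omega)e$, with $e$ a unit vector of $n^\perp$. The simplex contains $0$ if and only if $\cos\omega>0$ and $y:=x(1-x^2)^{-1/2}(\tan\omega)e\in\conv w$. Its volume is then $d^{-1}(1-x^2)^{(d-1)/2}\Delta(w)(x+\cos\omega)$. With $\Psi(y)=\EE[\Delta(w)^2\mathbf 1_{y\in\conv w}]$, the density of $h_0$ is therefore
\[(1+O(x^2))\,\frac{(d-1)!}{dZ}\Big(\frac{(d-1)a}d\Big)^d\int_{\cos\omega>0}(x+\cos\omega)\Psi(y)\,du_0 .\]

If exactly one of $0$ and $y$ is in $\conv w$, the hyperplane of some facet of $\conv w$ is within distance $|y|$ of $0$. This has probability $O(|y|)$: it is trivial for $d=2$, and it follows from \eqref{BP} in dimension $d-1$ otherwise. So $|\Psi(y)-\Psi(0)|\leq c|y|$. As $\Psi$ is bounded and $|y|\cos\omega=O(x)$, the integral equals $\kappa_{d-1}\Psi(0)+O(x)$.

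Finally, the argument of Part 1 in dimension $d-1$ gives $\Psi(0)=2^{1-d}\,\EE\big(\sum_j|\det_j|\big)^2/((d-1)!)^2$, with $\det_j$ now formed from the $w_i$. We have $\EE\det_j^2=(d-1)!/(d-1)^{d-1}$. For $i\neq j$, conditioning on the common vectors gives
\[\frac{\EE|\det_i\det_j|}{\EE\det_j^2}=\frac{(\EE|\langle w_1,e\rangle|)^2}{\EE\langle w_1,e\rangle^2}=\frac{4\kappa_{d-2}^2}{(d-1)\kappa_{d-1}^2}=\frac{A_3}{(d-1)^2}.\]
Hence $\Psi(0)=2^{1-d}d\,(d-1+A_3)/((d-1)!\,(d-1)^d)$. Inserting this and the value of $Z$ completes the proof.
\end{prooft}

\begin{prooft}{Lemma \ref{lune}}
Let $w=2z/|z|^2$. The conditions $|z-u_i|>1$ read $\langle w,u_i\rangle<1$. So $w$ lies in the polar simplex of $\conv U$, whose vertices have norms $1/h_j$, one of them being $n/h$. We can thus write $w=(1-t)n/h+tw'$ with $0\leq t\leq1$ and $|w'|\leq1/h'$. Then
\begin{equation}\label{mu}
\mu:=h|w|\leq1-t+th/h'\leq1,
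\end{equation}
which gives $|z|=2/|w|\geq2h$.

Let $p=\langle x,n\rangle$, which we may assume to be positive. If $h'<2h$, then $5|z|/h'>5>|x|$ and we are done. Otherwise $|x|\leq1+2h\leq2$, and \eqref{mu} gives $t\leq2(1-\mu)$. Using \eqref{mu} again,
\[\langle x,w\rangle\geq(1-t)\frac ph-\frac{2t}{h'}\geq\frac{\mu p}h-\frac{4t}{h'}\geq\frac{\mu p}h-\frac{8(1-\mu)}{h'} .\]
On the other hand, the assumptions on $x$ read
\[\frac{4(\langle x,w\rangle-1)}{|w|^2}<|x|^2-1\leq4h(p-h),\]
so that $\langle x,w\rangle-1<\mu^2(p/h-1)$. Combining the two bounds on $\langle x,w\rangle$, we obtain
\[(1-\mu)\Big(\frac{\mu p}h-\frac8{h'}-1-\mu\Big)<0 .\]
Hence $\mu p/h<10/h'$. Since $\mu/h=2/|z|$, this gives $p<5|z|/h'$.
\end{prooft}

\end{document}
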